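\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Hilbert Schemes of $12$ Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the Hilbert scheme $H^d_n$ of $n$ points in $\mathbb A^d$ for all $n\le 12$, all $d$, and all characteristics. Apart from the smoothable component, they come from nine families of local algebras with $\m^3=0$. The main step is to show that a local algebra of length at most $12$ with $\m^3\neq0$ is a limit of non-local algebras. This fails in length $13$.
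\end{abstract}
\maketitle

\section{Introduction}

Let $H^d_n$ be the Hilbert scheme of subschemes of length $n$ in affine $d$-space over an algebraically closed field $k$. The reduced subschemes are dense in an irreducible component $R^d_n$, the \emph{smoothable component}. We ask what the other components are when $n$ is small. Cartwright, Erman, Velasco and Viray \cite{CEVV} answered this for $n\le8$ in characteristic other than $2$ and $3$. We answer it for $n\le12$.

The characteristic of $k$ is arbitrary throughout. Let $G^d_n(a,b)\subset H^d_n$ be the closure of the set of disjoint unions of a local scheme with Hilbert function $(1,a,b)$ and $n-1-a-b$ reduced points. Put $\delta(a,b)=b\binom a2-a^2-b^2$.

\begin{thm}\label{thm:main}
Let $n\le12$ and $d\ge1$. The irreducible components of $H^d_n$ are:
\begin{enumerate}
\item the smoothable component, of dimension $nd$;
\item the sets $G^d_n(a,b)$, of dimension $nd+\delta(a,b)$, where $(a,b)$ appears in Table~\ref{tbl}, $a\le d$, and $1+a+b\le n$.
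\end{enumerate}
\end{thm}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|ccc|ccc|}
\hline
$1+a+b$&$8$&$9$&$10$&&$11$&&&$12$&\\
\hline
$(a,b)$&$(4,3)$&$(5,3)$&$(6,3)$&$(5,5)$&$(7,3)$&$(6,4)$&$(8,3)$&$(6,5)$&$(7,4)$\\
$\delta(a,b)$&$-7$&$-4$&$0$&$0$&$5$&$8$&$11$&$14$&$19$\\
\hline
\end{tabular}
\medskip
\caption{The elementary components of length between $2$ and $12$.}\label{tbl}
\end{table}

The closest earlier result is that of Ga{\l}\k{a}zka, Keneshlou and \v{S}ivic \cite{GKS}, who classified the components for $n=9,10$ in characteristic $0$. Mazzola \cite{Maz} treated $n\le7$, and $H^2_n$ is always irreducible \cite{Fog}. In characteristic $0$ the scheme $H^3_{11}$ is irreducible \cite{DJNT}, and in characteristic not $2$ or $3$ Gorenstein algebras of length at most $13$ are smoothable \cite{CJN}. The nine families in the table are known to be components in characteristic $0$, by Iarrobino and Emsalem \cite{IE} and Shafarevich \cite{Sha}; for $(5,5)$ see \cite{Zha}. What is new in Theorem~\ref{thm:main} is that there are no others for $n=11,12$, and that the characteristic plays no role.

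A local algebra is \emph{cleavable} if it is a flat limit of non-local algebras. Most of the paper is devoted to the following statement.

\begin{thm}\label{thm:cleave}
Every local algebra of length at most $12$ with $\m^3\ne0$ is cleavable.
\end{thm}

The bound is sharp. In characteristic $0$, Huibregtse \cite{Hui} found a component of $H^5_{13}$ whose general point is local with Hilbert function $(1,5,3,4)$.

\begin{cor}\label{cor:main}
An algebra of length at most $12$ is smoothable if it is generated by three elements, or if each of its local factors has socle dimension at most $2$.
\end{cor}

As in \cite{CEVV} and \cite{GKS}, we sort local algebras by Hilbert function and describe them by inverse systems. We do not find the components of each stratum. Instead we start from the generic point of a component and show that it has too few deformations unless $\m^3=0$. Two constructions account for most Hilbert functions. Linkage turns the problem in at most four variables into an estimate for Samuel multiplicities. A deformation of the Hilbert--Burch matrix of the quotient by the socle handles algebras in which all but two generators annihilate $\m^2$. Three families are smoothable by earlier work in characteristic $0$; see Proposition~\ref{prop:lift}. Beyond what those references may use, the proofs involve no computer calculation.

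Section~\ref{sec:bg} fixes notation, and Section~\ref{sec:crit} develops the cleaving criteria. Sections~\ref{sec:three} and~\ref{sec:four} apply them in socle degree $3$ and in higher socle degree. Section~\ref{sec:main} proves the results above, and Section~\ref{sec:open} lists some questions.

\section{Background}\label{sec:bg}

Let $S=k[x_1,\dots,x_d]$ and $\m=(x_1,\dots,x_d)$. We complete at $\m$ when convenient, and we also write $\m$ for the maximal ideal of a local quotient.

\subsection{Duality}
The graded dual $D=\bigoplus D_j$ of $S$ is the divided power ring on $V=D_1$. The ring $S$ acts on it by contraction, with $S_1$ acting by derivations. For $u\in V$ we write $u^{(j)}$ for the divided power, and call $u^{(2)}$ a \emph{square}. A subspace $U\subset V$ gives subspaces $D_j(U)\subset D_j$ and $U^\perp\subset S_1$. For $u\in U$, the symbol $u^{(j)}U$ means the span of $u^{(j+1)}$ and all products $u^{(j)}v$ with $v\in U$; for $j=1$ we write $uU$.

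For $W\subset D_j$ put $\partial W=S_1W$. The \emph{essential space} of $W$ is the smallest $U$ with $W\subset D_j(U)$. The \emph{rank} of a form $F$ is the dimension of its essential space, which equals $\dim\partial F$. For $P\subset D_2$ put
\[P^+=\{C\in D_3\mid\partial C\subset P\}.\]
The \emph{base scheme} of $P$ is the subscheme of $\PP(V)$ cut out by the quadrics annihilating $P$. Its points are the $u$ with $u^{(2)}\in P$. For a subscheme $\Gamma\subset\PP(V)$, let $\la\Gamma\ra_j\subset D_j$ be the annihilator of the degree $j$ part of its ideal.

We write a local algebra of length $n$ as $A=S/I$ with $I\subset\m^2$. Its inverse system $M=I^\perp\subset D$ contains $D_{\le1}$. Let $M_j$ be the space of highest degree forms of the elements of $M$ of degree $j$. It is the annihilator of the space $I_j$ of degree $j$ initial forms of $I$. The Hilbert function $\vec h$ is given by $h_j=\dim M_j$. We put $M_{\le j}=M\cap D_{\le j}$, so $M_{\le2}=M_2\oplus D_{\le1}$. We also use:
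\begin{itemize}
\item the socle degree $s$, and the socle dimension $\tau=\dim M/\m M$;
\item the ideal $\tilde I=I:\m$, whose inverse system is $\m M$;
\item the embedding dimension $r$ of $A/(0:\m^2)$.
\end{itemize}
Note that $y\m^2=0$ in $A$ if and only if $yM\subset D_{\le1}$. If $s\le3$, then $r$ is the dimension of the essential space of $M_3$.

\begin{lemma}\label{lem:r}
If $\dim xM_2=h_2$ for some $x\in S_1$, then $r\le h_2$. Such an $x$ exists when $h_2\le2$.
\end{lemma}
\begin{proof}
Dually, $x$ maps $\m/\m^2$ onto $\m^2/\m^3$, so $\m^2=x\m$ and $\m^3=x\m^2$ in $A$. The kernel has dimension $d-h_2$ and lifts to elements $y$ with $xy=0$. These satisfy $y\m^2=0$. For the last claim, two linear maps whose values are everywhere dependent are proportional or have the same one-dimensional image. Symmetric maps of the second kind are also proportional.
\end{proof}

\subsection{Generic algebras}
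A component of $H^d_n$ is \emph{elementary} if all its points are local schemes. The map from $H^d_n$ to the stack of algebras is smooth, so the components through a given algebra do not depend on the embedding. Also, $H^d_n$ is \'etale locally a product over the points of the support. Hence the components are exactly those obtained from disjoint unions of general points of elementary components \cite{Iar73}.

We may extend $k$ freely. Call $A$ \emph{generic} if it is the algebra at a geometric generic point of an elementary component. A generic algebra is not cleavable. If it belongs to a flat family with irreducible base, then the generic member of the family lies over the same point of the Hilbert scheme. Thus \emph{every geometric property of the general member of such a family is a property of $A$}. We use this whenever we deform $A$ or take some of its data to be general.

If $s=3$, then $M$ is spanned by $M_{\le2}$ and by a basis of $M_3$ with arbitrary quadrics added. Therefore
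\begin{equation}\label{eq:pair}
\text{every deformation of $(M_2,M_3)$ with $\partial M_3\subset M_2$ lifts to a deformation of $A$.}
\end{equation}

\begin{prop}\label{prop:lift}
No generic algebra has Hilbert function $(1,5,4)$ or $(1,5,6)$, and none has Hilbert function $(1,5,5,1)$ with $r=5$.
\end{prop}
\begin{proof}
In characteristic $0$, algebras with Hilbert function $(1,5,4)$ or $(1,5,6)$ are smoothable \cite[Corollary 1.2]{Zha}; for the first see also \cite{GKS}. Those of the third kind are Gorenstein, and Gorenstein algebras with Hilbert function $(1,5,5,1)$ are smoothable in characteristic $0$ \cite{Jel}, \cite[Proposition 6.11]{CJN}.

In characteristic $p$, lift the generators of $M$ to the Witt ring. This lifts $A$ to an algebra of the same kind. So $A$ lies in the closure of the characteristic $0$ smoothable component, whose special fiber has pure dimension $5n$. But the three families, translations included, have dimensions $49<50$, $59<60$ and $49<60$. None of them is dense in a component.
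\end{proof}

\section{Cleaving criteria}\label{sec:crit}

We prove Theorem~\ref{thm:main} by induction on $n$. In Sections~\ref{sec:crit}--\ref{sec:four} we assume that $2\le n\le12$ and that the theorem holds for all smaller lengths.

\subsection{Rays and twists}
The first criterion is a form of the ray degenerations of \cite{CJN}. Call a submodule $N\subset D$ \emph{curvilinear} if its annihilator contains the ideal of a smooth curve germ. Up to terms of lower degree, any of $u$, $u^{(2)}$, and $u^{(3)}+Q$ with $Q\in uV$ generates such a submodule.

\begin{lemma}\label{lem:ray}
Let $g\in\m$. Suppose that $g\fp\subset I$ and $g\notin I+\fp$, where $\fp$ is the ideal of a smooth curve germ through the origin. Then $A$ is cleavable. This applies if $gM\subset N$ and $gN\ne0$ for a curvilinear submodule $N\subset M$.
\end{lemma}
\begin{proof}
Write $S/\fp=k[[x]]$, and choose $f\in I$ restricting to a generator $x^\nu$ of the image of $I$. Then $I=(I\cap\fp)+(f)$, and $g$ vanishes on the curve to an order $j$ with $0<j<\nu$. Put $R=S/(I\cap\fp)$. Both $f$ and $g$ kill the finite length ideal $\fp R$. So there is an exact sequence
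\[0\to(\fp R)[[t]]\to R[[t]]/(f-tg)\to k[[x,t]]/(f-tg)\to0.\]
The outer terms are free over $k[[t]]$, so the middle term is a flat deformation of $A$. On the generic fiber, $f-tg$ vanishes at the origin and at some other point of the curve. For the last claim, take $\fp$ to annihilate $N$.
\end{proof}

\begin{cor}\label{cor:ray}
The algebra $A$ is cleavable in each of the following cases.
\begin{enumerate}
\item Its socle is not contained in $\m^2$.
\item $s\le3$, and $u^{(2)}\in M_2\setminus u^\perp M_3$ for some $u\in V$.
\item $s=3$, $\la\Gamma\ra_2\subset M_2$ and $M_3\subset\la\Gamma\ra_3$, for a scheme $\Gamma$ of length at most $5$ imposing independent conditions on quadrics.
\item $s\ge4$ and $h_3=1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Take $g$ in the socle, and $N=\la u,1\ra$ with $g(u)\ne0$.

(2) Take $g\in S_2$ killing $u^\perp M_3$ but not $u^{(2)}$. Then $gM\subset\la u,1\ra$, and we use $N=\la u^{(2)},u,1\ra$.

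(3) By induction $\Gamma$ is smoothable. By \eqref{eq:pair} we may therefore assume it is reduced, and then (2) holds at each of its points.

(4) Here $M_4=\la u^{(4)}\ra$ and $M_3=\la u^{(3)}\ra$. If $x(u)=1$, then $\m^3=(x^3)$ and $x^4\ne0$ in $A$. So $N=x^2M$ is curvilinear, and we take $g=x^2$. (Compare the results on long tails in \cite{CJN,GKS}.)
\end{proof}

By (1), a generic algebra has $\tilde I\subset\m^2$, that is, $D_{\le1}\subset\m M$. Write $M=\m M\oplus\la F_1,\dots,F_\tau\ra$. Adding any quadrics to the $F_i$ again gives a submodule. These \emph{twists} form an irreducible flat family near $A$.

\begin{lemma}\label{lem:two}
Let $A$ be generic with $r<d$. Then $\tau\ge2$. If $\tau=2$ and $s\le3$, then every element of $M_3$ has rank less than $r$.
\end{lemma}
\begin{proof}
Suppose $\tau=1$, and take $y\in\m\setminus\m^2$ with $yM\subset D_{\le1}$. After a general twist, $y^2F_1\ne0$. Apply Lemma~\ref{lem:ray} with $g=y$ and $N=\la yF_1,1\ra$.

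Now suppose that $\tau=2$, $s\le3$, and the general element of $M_3$ has rank $r$. Let $U$ be the essential space of $M_3$. After a general twist, the quadratic parts $q_1,q_2$ of $F_1,F_2$ restrict to a general pair of symmetric forms on $U^\perp\ne0$. Such a pair is simultaneously diagonalizable. So there are $y\in U^\perp$ and a general $\lambda\in k$ with $y(q_1+\lambda q_2)\in U$ and $y^2q_2\ne0$. The cubic part $C$ of $F_1+\lambda F_2$ has rank $r$, so $S_2C=U$. Hence some $g\in y+S_2$ sends $F_1+\lambda F_2$ to a constant. Then $gM\subset\la gF_2,1\ra$ and $g^2F_2=y^2q_2\ne0$. Lemma~\ref{lem:ray} applies again.
\end{proof}

\subsection{Linkage}
Let $e(\fa)$ be the Samuel multiplicity of an $\m$-primary ideal. It is the local colength of $d$ general elements of $\fa$. It can only increase on passing to a smaller ideal or to an initial ideal. That deformations pass through links goes back to Peskine and Szpiro \cite{PS}.

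\begin{prop}\label{prop:link}
Let $A$ be generic with $d\le4$. Then $e(I)\ge2n$. If moreover $\dim I_2\ge d$, then $e(\tilde I)\ge2n$.
\end{prop}
\begin{proof}
Suppose $\fc=(f_1,\dots,f_d)\subset I$ has local colength less than $2n$. The link $I'=\fc:I$ has colength less than $n$. By induction it has a deformation $I'_t$ over $k[[t]]$ whose generic fiber consists of reduced points and at most one general algebra with Hilbert function $(1,4,3)$. The latter can occur only if $n>8$, and its ideal contains a regular sequence of four quadrics.

Lift the $f_i$ to $I'_t$, and add $t$ times general elements of $I'_t$. Let $X$ be the part of their zero scheme that specializes to the origin. It is finite, flat and Gorenstein over $k[[t]]$. Its generic fiber is reduced, except for a point of length $16$ containing the $(1,4,3)$ algebra, if there is one. The annihilator of $I'_t$ in $\mathcal O_X$ defines a flat deformation of $\fc:I'=I$. The generic fiber of this deformation has local lengths $1$ or $8$, with $8$ only if $n>8$. So $A$ is cleavable, a contradiction.

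For the second claim, take $f_1,\dots,f_d\in I$ with independent quadratic parts, and general $g_1,\dots,g_d\in\tilde I$. We can solve the linear equations
\[\la f_j+tg_j,\;F_i+q_i(t)\ra=0\]
for quadrics $q_i(t)$ with $q_i(0)=0$. The ideals of the resulting twists contain the $f_j+tg_j$, which have colength $e(\tilde I)$ for general $t$. By genericity, $e(I)\le e(\tilde I)$.
\end{proof}

\begin{lemma}\label{lem:d3}
Let $A$ be generic with $d=3$. Then $h_2\ge4$. If $h_2=4$, then $\vec h$ is $(1,3,4,1)$, $(1,3,4,2,1)$ or $(1,3,4,4)$.
\end{lemma}
\begin{proof}
Let $\fa\subset\m^2\subset k[x,y,z]$ have colength $m$ and $\dim\fa_2\ge2$. We claim that $e(\fa)\le2m$. Replace $\fa$ by the generic initial ideal of its ideal of initial forms. This is Borel-fixed \cite[Theorem 15.20]{Eis}, so it contains $z^2$ and one of $yz$, $y^2$. If $yz\notin\fa$, then adding $yz$ preserves $e(\fa)$ and lowers $m$. So assume $z^2,yz\in\fa$.

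The standard monomials are $x^iz$ for $i<b$ and $x^iy^j$ for $i<\lambda_j$, with $m=b+\sum\lambda_j$. Let $e_0$ and $e_1$ be the multiplicities of the plane ideals $\fa\cap k[x,y]$ and $(x^b,y)$, and let $e_{01}$ be their mixed multiplicity. The Newton polyhedron of $\fa$ contains their Newton polygons at heights $0$ and $1$, and the whole quadrant at height $2$. Integrating over the slices of the convex hull gives
\[e(\fa)\le e_0+e_{01}+2e_1.\]
Here $e_1=b$ and $e_{01}=\min_j(\lambda_j+jb)\le\lambda_0$. The trapezoid rule gives $e_0\le\sum(\lambda_j+\lambda_{j+1})=2\sum\lambda_j-\lambda_0$. This proves the claim.

If $h_2\le3$, the claim for $\fa=\tilde I$ contradicts Proposition~\ref{prop:link}. If $h_2=4$, we must have equality for $\fa=I$. Then $(\lambda_j)$ is convex and $\lambda_0-\lambda_1\le b$. Also $2b\le\lambda_0$, since otherwise the segment from $z^2$ to $x^{\lambda_0}$ passes below $x^bz$. Finally $h_2=4$ gives $b\ge2$ and $\lambda_2\ge1$. The solutions with $m\le12$ are $b=2$ and $\lambda=(4,2,1)$, $(5,3,1)$ or $(4,3,2,1)$.
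\end{proof}

\begin{lemma}\label{lem:d4}
Let $d=4$, and let $\fa\subset\m^2$ satisfy $m=\dim\m^2/\fa\le5$. Put $N=\fa^\perp$, and let $\Gamma$ be the base scheme of $N_2$.
\begin{enumerate}
\item If $\Gamma$ is a reduced line and $\m^3\subset\fa$, then $e(\fa)\le23$.
\item If $\Gamma$ is finite, it imposes independent conditions on quadrics. Moreover $e(\fa)\le17+m$, unless for some $u\in V$ one of the following holds:
\begin{enumerate}
\item $uV\subset N_2$;
\item $uU\subset N_2$ with $\dim U=3$, and $u^{(3)}+Q\in N$ for some $Q\in uV$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ideal generated by $\fa_2$ agrees with $\m(x_1,x_2)$ in large degrees, in suitable coordinates. So $\fa$ has the same integral closure as $\m(x_1,x_2,x_3^2,x_4^2)$. Expanding in mixed multiplicities gives $1+4+6+4\cdot2+4=23$.

(2) The scheme $\Gamma$ is a proper subscheme of a complete intersection of three quadrics. The first claim follows from the Cayley--Bacharach theorem \cite{EGH}.

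On the blowup of the origin, with exceptional divisor $E$, write $\fa\mathcal O=\mathcal J(-2E)$. Then $V(\mathcal J)$ is finite and meets $E$ in $\Gamma$. Intersecting the strict transforms of four general elements gives $e(\fa)=16+\sum_pe(\mathcal J_p)$ \cite[Theorem 12.4]{Ful}. Filter $\mathcal O/\mathcal J$ by powers of the ideal of $E$. The graded pieces are quotients of $\mathcal O_\Gamma$, so by the first claim $\m^2$ surjects onto $(\mathcal O/\mathcal J)(-2E)$. Hence $V(\mathcal J)$ has length at most $m$.

A plane ideal of colength $l\le5$ has multiplicity at most $l+1$, and exactly $l$ if $l\le2$; it suffices to check monomial ideals. So $e(\fa)\le17+m$ unless $V(\mathcal J)$ has embedding dimension at least $3$ at some point $u$. In that case, either $\Gamma$ has a three-dimensional tangent space at $u$, which is (a), or it has a two-dimensional tangent space and $V(\mathcal J)$ has a tangent vector transverse to $E$. In the latter case $\fa$ vanishes to order at least $4$ along a curve $tu+t^2w+\cdots$. Taking the coefficient of $t^3$ gives $u^{(3)}+uw\in N$, which is (b).
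\end{proof}

\subsection{Algebras with two essential generators}

\begin{prop}\label{prop:plane}
If $A$ is generic and $s\ge3$, then $r\ge3$. In particular $d\ge3$ and $h_2\ge3$.
\end{prop}
\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:r}. We have $d\ge3$ by \cite{Fog}. Suppose $r\le2$. Choose formal coordinates $x_1,x_2,y_3,\dots,y_d$ with $y_j\m^2\subset I$, and put $\fn=(x_1,x_2)\subset k[[x_1,x_2]]$. Then $\tilde I=\fb+\m(y)$ for an ideal $\fb\subset\fn^2$.

By the Hilbert--Burch theorem, $\fb$ is generated by the maximal minors of a $(\mu-1)\times\mu$ matrix with entries in $\fn$. Add to it $t$ times a general matrix of linear forms, or of quadrics if $\mu=2$. We obtain a flat family $\fb_t\subset\fn^2[[t]]$ with $\fb_t/\fn\fb_t$ free of rank $\mu$ over $k[[t]]$. Put $\tilde I_t=\fb_t+\m(y)$. Then
\[\tilde I_t/\m\tilde I_t=\fb_t/\fn\fb_t\oplus\big(\m(y)/\m^2(y)\big)[[t]]\]
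is free. So the surjection $\tilde I\to\tilde I/I=k^\tau$ extends to a surjection $\tilde I_t\to k[[t]]^\tau$. Its kernel is a flat deformation of $I$.

Since $A$ is not cleavable, $\fb_t$ is supported only at the origin. There its generic fiber is $\fn^{\mu-1}$ if $\mu\ge3$, and has colength $4$ if $\mu=2$. So $\fb$ is a power $\fn^j$ or a complete intersection of colength $4$. In the second case $s=3$ and $\partial M_3$ is spanned by one quadric of rank $2$, which is impossible.

Thus $\fb=\fn^j$, so that $s=j$ and $\partial M_j=D_{j-1}(U)$ with $\dim U=2$. If $j\ge4$, then $h_2\ge3$, $h_3\ge4$ and $h_4\ge2$, giving $n\ge13$. So $j=3$ and $M_3\subset D_3(U)$. If $h_3\le3$, apply Corollary~\ref{cor:ray}(3) to the zero scheme in $\PP(U)$ of a binary cubic annihilating $M_3$. If $h_3=4$, Lemma~\ref{lem:d3} leaves two Hilbert functions. For $(1,4,3,4)$, Lemma~\ref{lem:d4}(1) gives $e(\tilde I)\le23$, contradicting Proposition~\ref{prop:link}. For $(1,3,4,4)$, a general $M_2\supset D_2(U)$ contains a square outside $D_2(U)$, and Corollary~\ref{cor:ray}(2) applies.
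\end{proof}

The argument breaks down for $\fb=\fn^3$ and $h_3=4$ when $d=5$. This is Huibregtse's component.

\section{Algebras of socle degree 3}\label{sec:three}

\subsection{Spaces of cubics with few derivatives}
In characteristic $0$, related classifications appear in \cite[Section 2]{GKS}.

\begin{lemma}\label{lem:net}
Let $W\subset D_3$ satisfy $\dim W\ge2$ and $\dim\partial W\le3$. Then $\partial W=\la\Gamma\ra_2$ and $W\subset\la\Gamma\ra_3$, where $\Gamma$ is a line, a scheme of length $2$, or a non-collinear scheme of length $3$.
\end{lemma}
\begin{proof}
Let $U$ be the essential space of $W$. If $\dim U=2$, take $\Gamma$ to be the base scheme of $\partial W$. Suppose $\dim U\ge3$. If some $F\in W$ has rank $3$, then $\partial W=\partial F$ and $\dim U=3$. Otherwise two general members $F,G$ have rank $2$ and different essential spaces. Then $\partial F$ and $\partial G$ span $\partial W$ and meet nontrivially, so again $\dim U=\dim\partial W=3$.

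Thus $\partial W$ is annihilated by a net of conics on $\PP(U)$, with no common factor. Two general members define a scheme $X$ of length $4$. A third, $q$, cuts out the base scheme $\Gamma\subset X$. Let $\Gamma'$ be the residual scheme. No subscheme of $X$ of length $3$ is collinear, so
\[2\le\dim(\partial W)^+=4-\dim(qU^*|_X)=4-\min(3,\deg\Gamma').\]
Hence $\dim(\partial W)^+=\deg\Gamma$, and $(\partial W)^+=\la\Gamma\ra_3$. Since $\dim U=3$, the scheme $\Gamma$ is non-collinear of length $3$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $W\subset D_3$ be a pencil with $\dim\partial W=4$. Suppose no member has the same essential space as $W$. Then
\[W=\la u^{(2)}w_0+\gamma u^{(3)},\;u^{(2)}w_1+B\ra,\]
where $u,v,w_0,w_1$ are independent, $\gamma\in k$, and $B\in D_3\la u,v\ra$ is not in $u^{(2)}V$.
\end{lemma}
\begin{proof}
We may assume that $V$ is the essential space of $W=\la F,G\ra$. By Kronecker's theory of singular pencils, there are independent $y_0,\dots,y_\epsilon\in S_1$, with $\epsilon\ge1$, such that $y(\lambda)=\sum\lambda^iy_i$ kills $F-\lambda G$. Moreover the quadrics $\theta_i=y_iF=y_{i-1}G$, for $1\le i\le\epsilon$, are independent. The product $y(\lambda)y(\mu)$ kills $W$, so $y_j\theta_i=0$ for all $i,j$.

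The operator $y_0$ kills $\partial F$ and maps $\partial G$ onto $\partial\theta_1$. The operator $(y_1,\dots,y_\epsilon)$ on $\partial F$ kills the $\theta_i$, and its rank $\rho$ is the dimension of their joint essential space. So $4\ge\epsilon+\rho+\rk\theta_1$. This forces $\epsilon=1$ and $\theta_1=u^{(2)}$.

Hence $F=u^{(2)}w_1+F'$ and $G=u^{(2)}w_0+G'$, where $w_0,w_1$ are dual to $y_0,y_1$, and $F',G'$ are killed by $y_0,y_1$. As $\dim\partial W=4$, the space $u^\perp\la F',G'\ra$ is one-dimensional modulo $u^{(2)}$. So, modulo $u^{(2)}V$, both $F'$ and $G'$ are multiples of a single cubic $B\in D_3\la u,v\ra$. Now change the basis of $W$ and rename the $w_i$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\dim U=2$, and let $P=D_2(U)\oplus\la Q\ra$ satisfy $P^+\ne D_3(U)$. Then one of the following holds:
\begin{enumerate}
\item $P=D_2(U)+\la\ell^{(2)}\ra$ and $P^+=D_3(U)+\la\ell^{(3)}\ra$, with $\ell\notin U$;
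\item $P=D_2(U)+\la\ell w\ra$ and $P^+=D_3(U)+\la\ell^{(2)}w\ra$, with $\ell\in U$ and $w\notin U$.
\end{enumerate}
A pair $(P,P^+)$ of the second kind is a limit of pairs of the first kind.
\end{lemma}
\begin{proof}
For $C\in P^+$, write $zC\equiv\ell(z)Q$ modulo $D_2(U)$, with $\ell\in V$. The map $C\mapsto\ell$ has kernel $D_3(U)$. For $y\in U^\perp$ we have $z(yC)=\ell(z)\,yQ$, so by symmetry $U^\perp Q=\la\ell\ra$ when $\ell\neq0$. This determines $\ell$ up to a scalar and gives the two normal forms. For the last claim use the point $\ell+tw$.
\end{proof}

\subsection{One cubic}

\begin{prop}\label{prop:one}
No generic algebra has $s=3$ and $h_3=1$.
\end{prop}
\begin{proof}
By \eqref{eq:pair} and Proposition~\ref{prop:plane}, $M_3$ is spanned by a general cubic $F$ of rank $r\ge3$, and $M_2$ is a general space containing $\partial F$.

Suppose $d\le4$. Then $\partial F$ contains no square, as the examples $u_1u_2u_3$ and $u_1u_2u_3+u_1u_4^{(2)}$ show. If $\dim I_2<d$, then $M_2$ contains a square and Corollary~\ref{cor:ray}(2) applies. Otherwise $I_2$ has no base point, so $e(I)=2^d<2n$. This contradicts Proposition~\ref{prop:link}.

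Suppose $d\ge5$. Since $\tau=1+h_2-r$, Lemma~\ref{lem:two} gives $r=d$ or $h_2\ge r+2$. So $\vec h=(1,5,5,1)$ and $r\in\{3,5\}$. By Proposition~\ref{prop:lift}, $r=3$. Thus $F\in D_3(U)$ with $\dim U=3$, and $M$ is generated by $F+q$ and two general quadrics $Q_1,Q_2$.

The conditions $gQ_1,gQ_2\in U$ are four linear equations on $g\in S_1$. They have a nonzero solution, and $g\notin U^\perp$ by generality. Let $K\subset V$ be the kernel of $g$, and put $U'=U\cap K$. Since $F$ is general, $D_2(U)=\partial F\oplus D_2(U')$; the example $u_1^{(3)}+u_2^{(3)}+u_3^{(3)}$ shows this. We have $Q_i\in D_2(U)+D_2(K)$. Adding quadrics to the coordinates in $U^\perp$ changes $q$ by arbitrary products $uw$ with $u\in U$, so we can arrange the same for $q$. Reducing modulo $\partial F$, we may assume $q,Q_1,Q_2\in D_2(K)$.

On $U$, the annihilator of $F$ is a complete intersection of quadrics $(f_1,f_2,f_3)$. We may take $f_2,f_3$ coprime on $U'$. Deform it to $(f_1+tg,f_2,f_3)$. The generic fiber has length $8$. Its part at the origin has Hilbert function $(1,2,1)$ and tangent space $U'$, so it is not local. Let $L$ be the $k[[t]]$-dual of this family of algebras, with a generator $F_t$ lifting $F$. Then $L=\m L\oplus k[[t]]F_t$, and $\m L$ contains $1$ and $U'$. Consequently
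\[\m L+k[[t]]\la F_t+q,\;Q_1,\;Q_2\ra+k[[t]]K\]
is an $S$-module, free of rank $7+3+2=12$ over $k[[t]]$, with special fiber $M$. Its generic fiber is not local, so $A$ is cleavable.
\end{proof}

\subsection{Several cubics}

\begin{prop}\label{prop:several}
No generic algebra has $s=3$ and $h_3\ge2$.
\end{prop}
\begin{proof}
We have $r\ge3$. By Lemma~\ref{lem:net} and Corollary~\ref{cor:ray}(3), $h_2\ge\dim\partial M_3\ge4$. Hence $d\le5$. Let $\Gamma$ be the base scheme of $M_2$.

If $h_2=4$ and $\Gamma$ is infinite, then $\Gamma$ contains a line. By Lemma~\ref{lem:line} and \eqref{eq:pair} we may assume we are in the first case of that lemma. Then Corollary~\ref{cor:ray}(2) applies at $\ell$. So $\Gamma$ is finite if $h_2=4$.

\emph{The case $d=3$.} If $h_2=4$, then $I_2$ is spanned by coprime conics and $\m^4\subset I$, so $e(I)\le16$. If $h_2=5$, then $h_3\le3$ and $M_3$ is general in the seven-dimensional space $M_2^+$. So the initial forms of $I$ include a regular sequence of degrees $2,3,3$, and $e(I)\le18$. Both bounds contradict Proposition~\ref{prop:link}. If $h_2=6$, then $M_3$ is a general pencil, and we claim $u^{(2)}\notin u^\perp M_3$ for general $u$. For general $\ell_i$ this holds for $\la\ell_1^{(3)}+\ell_2^{(3)},\ell_3^{(3)}+\ell_4^{(3)}\ra$, where $u^\perp M_3$ has the maximal dimension $4$. So it holds in general, and Corollary~\ref{cor:ray}(2) applies.

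\emph{The case $d=5$.} Here $\vec h=(1,5,4,2)$, $M_2=\partial M_3$ and $\tau=2$. If a member of $M_3$ had rank $r$, then $r\le4<d$, contradicting Lemma~\ref{lem:two}. So $M_3$ has the form in Lemma~\ref{lem:pencil}. Varying $B$ preserves $\dim\partial M_3=4$, so $B$ is general. After changing $v$ we have $B\equiv v^{(3)}$ modulo $u^{(2)}V$. Then $v^{(2)}\in M_2$ and $v^\perp M_3\subset uV$, so Corollary~\ref{cor:ray}(2) applies.

\emph{The case $d=4$, $\Gamma$ finite.} Here $h_2\le5$. Apply Lemma~\ref{lem:d4} to $\fa=I+\m^3\subset\tilde I$. Since $17+h_2<2n$, Proposition~\ref{prop:link} forces $uV\subset M_2$ for some $u$. If $h_2=4$, then $M_2^+=u^{(2)}V$. If $h_2=5$, then $M_2=uV+\la Q\ra$ with $Q$ a quadric on a complement of $u$. It has rank at least $2$ because $\Gamma$ is finite, and so $M_2^+=u^{(2)}V+\la uQ\ra$. In both cases $\deg\Gamma=h_2$ and $M_2^+=\la\Gamma\ra_3$. Corollary~\ref{cor:ray}(3) applies.

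\emph{The case $d=4$, $\Gamma$ infinite.} Here $\vec h=(1,4,5,2)$. The condition $\partial M_3\subset M_2$ is the vanishing of a section of a bundle of rank $40$ on $\Gr(5,D_2)\times\Gr(2,D_3)$, which has dimension $61$. By \eqref{eq:pair}, our pair is the generic point of a family of dimension at least $21$.

Put $p=\dim M_2^+$. Macaulay's bound gives $p\le7$. If $p=7$, Gotzmann's persistence theorem \cite{Got} shows that $M_2=\la\Gamma\ra_2$ with $\Gamma$ a plane conic. Such pairs form a family of dimension $8+10=18$. So $p\le6$. Then $\Gamma$ contains no conic, so it contains a line $\Lambda$. If $\Gamma=\Lambda$, Lemma~\ref{lem:d4}(1) contradicts Proposition~\ref{prop:link}. Otherwise $\Gamma$ contains a scheme $\Lambda'$ consisting of $\Lambda$ and one isolated or embedded point. These schemes depend on $4+3$ parameters, and $\dim\la\Lambda'\ra_2=4$. So $M_2$ depends on at most $12$ parameters, and the pair on at most $12+2(p-2)\le20$. This is a contradiction.
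\end{proof}

\section{Algebras of socle degree at least 4}\label{sec:four}

In this section $A$ is generic with $s\ge4$. We know that $r\ge3$, $h_2\ge3$ and $h_3\ge2$. By Lemma~\ref{lem:d3} and the bound $n\le12$, the Hilbert function is one of
\begin{gather}
(1,3,4,2,1),\quad(1,3,5,2,1),\quad(1,4,3,2,1),\quad(1,4,4,2,1),\quad(1,5,3,2,1),\label{eq:listA}\\
(1,4,3,3,1),\quad(1,4,3,2,2),\quad(1,4,3,2,1,1).\label{eq:listB}
\end{gather}
We will use the following consequence of Lemma~\ref{lem:ray}:
\begin{equation}\label{eq:R2}
\text{if $s=4$ and $M_4=\la u^{(4)}\ra$, then $M$ contains no $u^{(3)}+Q$ with $Q\in uV$.}
\end{equation}
Indeed, such an element generates a curvilinear $N$, and we can take $g=x^3$ with $x(u)=1$.

\subsection{The Hilbert functions $(1,d,h_2,2,1)$}
Let $F=F_4+C+\cdots$ be an element of $M$ of degree $4$, with cubic part $C$. Since $h_3=2$, the form $F_4$ has rank $1$ or $2$.

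\begin{lemma}\label{lem:rank2}
If $\vec h$ is in \eqref{eq:listA}, then $F_4$ has rank $1$.
\end{lemma}
\begin{proof}
Suppose $F_4$ has essential space $U$ of dimension $2$, and put $Y=U^\perp$. Then $M=SF+M_{\le2}$. The only constraint on the data is $\partial^2F_4+YC\subset M_2$.

First let $\dim\partial^2F_4=2$. Then $F_4$ is $u^{(4)}+v^{(4)}$ or $u^{(3)}v+cu^{(4)}$. In the first case, take $x$ with $x(u)=1$ and $x(v)=0$. Lemma~\ref{lem:ray} applies with $g=x^2$ and $N=Sx^2F$. The second case deforms to the first, as follows. Replace $u^{(3)}v$ by $t^{-1}((u+tv)^{(4)}-u^{(4)})$. In a basis of $M_2$ containing $u^{(2)}$ and $uv$, replace $uv$ by $uv+tv^{(2)}$. Finally replace $C$ by $C+tv^{(2)}b$, where $b\in V$ is chosen so that $y(b)$ is the coefficient of $uv$ in $yC$ for all $y\in Y$. The constraint is preserved.

Now let $\partial^2F_4=D_2(U)$. If $YC\subset D_2(U)$, each $y\in Y$ can be corrected by a quadric so that $yM\subset D_{\le1}$. This gives $r\le2$, which is impossible. So $YC$ is nonzero modulo $D_2(U)$, and it is one-dimensional there because $h_2\le4$ or $d=3$. Modulo the cubics that $Y$ maps into $D_2(U)$, we then have $C\equiv\alpha w^{(3)}+w^{(2)}\ell$ with $w\notin U$ and $\ell\in U$. We may vary $\alpha$, letting $M_2$ follow, so $\alpha\ne0$. After changing $w$ we get $C\equiv w^{(3)}$, and $w^{(2)}\in M_2$. Take $y\in Y$ with $y(w)=1$. Then $y^2M\subset\la w,1\ra$, and Lemma~\ref{lem:ray} applies with $N=\la w^{(2)},w,1\ra$.
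\end{proof}

\begin{prop}\label{prop:listA}
No generic algebra has a Hilbert function in \eqref{eq:listA}.
\end{prop}
\begin{proof}
We have $F_4=u^{(4)}$ and $M_3=\la u^{(3)},G\ra$. Write $V=\la u\ra\oplus\bar V$, and let $x$ kill $\bar V$ with $x(u)=1$. The module $M$ is spanned by $F$, $xF$, an element with leading form $G$, and $M_{\le2}$. The only constraints are
\[u^{(2)}\in M_2,\qquad G\in M_2^+,\qquad C\in T:=\{C\in D_3\mid u^\perp C\subset M_2\}.\]
So $G$ and $C$ are general in $M_2^+$ and $T$. We may also deform $M_2$, provided that $G$ and $C$ can be carried along. Write $C\equiv u\theta+C'$ modulo $u^{(2)}V$, with $\theta\in D_2(\bar V)$ and $C'\in D_3(\bar V)$. Then
\begin{equation}\label{eq:T}
C\in T\iff u\cdot z\theta+zC'\in M_2\ \text{ for all }z\in u^\perp.
\end{equation}
Moreover,
\begin{equation}\label{eq:R1}
u^{(2)}\in u^\perp G.
\end{equation}
Otherwise some $g\in S_2$ kills $u^\perp G$ but not $u^{(2)}$, and Lemma~\ref{lem:ray} applies with $N=SgF$. In particular, we cannot have $G\in\la\Gamma\ra_3$ for a finite scheme $\Gamma$ that is reduced at its point $u$ and imposes independent conditions on quadrics. We now reach a contradiction in five cases.

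\emph{Case 1: $h_2=5$.} Here $d=3$ and $\dim M_2^+=7$. For each $y$ in the line $\PP(u^\perp)$, the cubics with $yG\in\la u^{(2)}\ra$ form a space of dimension $5$. So a general $G$ violates \eqref{eq:R1}.

\emph{Case 2: $h_2\le4$ and $D_2(U)\subset M_2$ with $\dim U=2$.} By Lemma~\ref{lem:line}, $G=B+G_0$, where $B\in D_3(U)$ is general and $G_0$ is $0$, $\ell^{(3)}$ or $\ell^{(2)}w$. If $u\notin U$, then $u=\ell$ and $u^\perp G\subset D_2(U)$, against \eqref{eq:R1}. So $u\in U$. If $G_0$ is $0$ or $\ell^{(3)}$, then $u^\perp G\cap D_2(U)\subset u^\perp B$. If $G_0=\ell^{(2)}w$ with $\ell\notin\la u\ra$, then $u^\perp G\cap D_2(U)\subset\la\ell^{(2)}\ra$. Both contradict \eqref{eq:R1}.

There remains $M_2=\la u^{(2)},uv,uw,v^{(2)}\ra$, with $v,w\in\bar V$. By \eqref{eq:T}, $\dim T=d+4$. Put $U_t=\la u+tw,v\ra$, and deform $M_2$ to $\la u^{(2)}\ra+D_2(U_t)$. The spaces $u^{(2)}V+D_3(U_t)$ and $\la u^{(3)}\ra+D_3(U_t)$ have dimensions $d+4$ and $5$, so they tend to $T$ and $M_2^+$. Thus $C$ and $G$ can be carried along, and we arrive at the case $u\notin U$.

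\emph{Case 3: $M_2=uU$.} Here $M_2^+=u^{(2)}U$ and $C'=0$. The quadric $\theta$ is general in $D_2(U\cap\bar V)$, so $\theta=\sum w_i^{(2)}$ for a basis $w_i$ of $U\cap\bar V$. Let $\Gamma_t$ consist of $u$ and the points $u+tw_i$, and deform $M_2$ to $\la\Gamma_t\ra_2$. We carry $G$ along inside $\la\Gamma_t\ra_3$. We carry $C$ along by replacing $uw_i^{(2)}$ with $t^{-2}((u+tw_i)^{(3)}-u^{(3)}-tu^{(2)}w_i)$. This contradicts \eqref{eq:R1}.

\emph{Case 4: $h_2=4$, outside Cases 2 and 3.} The base scheme of $M_2$ is finite. If $d=3$, then $I_2$ is spanned by coprime conics and $\m^5\subset I$, so $e(I)\le20<2n$. If $d=4$, apply Lemma~\ref{lem:d4} to the ideal $\fa\subset\tilde I$ with inverse system $\la xF\ra+M_{\le2}$. Exception (a) is Case 3, and exception (b) is ruled out by \eqref{eq:R2}. So $e(\tilde I)\le22<2n$. Both bounds contradict Proposition~\ref{prop:link}.

\emph{Case 5: $h_2=3$, outside Cases 2 and 3.} Apply Lemma~\ref{lem:net} to $W=M_2^+$. The resulting $\Gamma$ is finite and contains $u$. By \eqref{eq:R1} it is not reduced at $u$. So
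\[M_2=\la u^{(2)},\;uw,\;uv+Q'\ra,\qquad v,w\in\bar V,\quad 0\ne Q'\in D_2(\bar V).\]
Condition \eqref{eq:T} says that $zC'=c(z)Q'$ and $z\theta=c(z)v+b(z)w$ for some $b,c\in\bar V$. The solutions with $c=0$ form the space $T_0=u^{(2)}V+\la uw^{(2)}\ra$. If $c\ne0$, then $Q'$ is a multiple of $c^{(2)}$. Hence $\dim T\le d+2$.

If $\deg\Gamma=3$, deform $\Gamma$ to a set $\Gamma_t$ of three points, one of which is $u$. The space $u^{(2)}V+\la\Gamma_t\ra_3$ has dimension $d+2$, so it tends to $T$. Thus $C$ and $G$ can be carried along, contradicting \eqref{eq:R1}.

So $\deg\Gamma=2$ and $G\in\la u^{(3)},u^{(2)}w\ra$. Suppose there is a solution with $c\ne0$. The symmetry of $\theta$ gives $c\wedge v\wedge w=0$. If $c\notin\la w\ra$, then $uv+Q'$ is congruent modulo $\la u^{(2)},uw\ra$ to a multiple of a square $(c+\alpha u)^{(2)}$. If $c\in\la w\ra$, it has the form $uv+\gamma w^{(2)}$. Either way $M_2$ is the span of a scheme of length $3$, which contradicts $\deg\Gamma=2$. Therefore $C\in T_0$. Each $y\in\la u,w\ra^\perp$ can now be corrected by a multiple of $x^2$ so that $yM\subset D_{\le1}$. This gives $r\le2$, a contradiction.
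\end{proof}

\subsection{The last three Hilbert functions}

\begin{prop}\label{prop:listB}
No generic algebra has a Hilbert function in \eqref{eq:listB}.
\end{prop}
\begin{proof}
Here $d=4$, $h_2=3$ and $n=12$. Either $M_2=D_2(U)$ with $\dim U=2$, or the base scheme of $M_2$ is finite.

\emph{Suppose $M_2=D_2(U)$.} Then $M_j\subset D_j(U)$ for $j\ge2$. Put $Y=U^\perp$, so $Y\m\subset\m^3$ in $A$.

Let $\vec h=(1,4,3,3,1)$, and take $F=F_4+C+\cdots\in M$. If $F_4=u^{(4)}$, then $u^\perp C\subset M_2$. So $u^\perp$ kills $YC$, and $YC\subset\la u^{(2)}\ra$. If $F_4$ has rank $2$, the only constraint on $C$ is $YC\subset D_2(U)$. So $F_4$ is general in $D_4(U)$, and $\partial^2F_4=D_2(U)$. In both cases $YC\subset\partial^2F_4$. Correcting $Y$ by quadrics gives $r\le2$, which is impossible.

In the other two cases $h_3=2$, and a general linear form $x$ satisfies $\m^3=x\m^2$ in $A$. So we can choose generators $x,z,y_1,y_2$ of $\m$ with $xy_i=0$ and $y_i\m\subset\m^3$. If $\vec h=(1,4,3,2,2)$, then $x\colon\m^3/\m^4\to\m^4$ is bijective. Hence $y_iz\in\m^4$. As $\m^2=(x,z)^2$, we get $y_i\m^2=0$, and again $r\le2$.

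If $\vec h=(1,4,3,2,1,1)$, then $\m^4=(x^4)$ and $x^5\ne0$. Adjust $z$ by a multiple of $x$ so that $x^3z=0$. Then $x^3$ kills $\fp=(z,y_1,y_2)$. By Lemma~\ref{lem:ray}, $x^3=az+a_1y_1+a_2y_2$ in $A$, necessarily with $a,a_i\in\m$. So $az\in\m^3$. Since $x^2,xz,z^2$ are independent modulo $\m^3$, this forces $a\in\m^2+(y_1,y_2)$. But then $x^5=x^2az\in\m^4z=0$, a contradiction.

\emph{Suppose the base scheme of $M_2$ is finite.} By Lemma~\ref{lem:net}, $\partial M_3=\la\Gamma\ra_2$, where $\Gamma$ has length $2$ or is non-collinear of length $3$. In the first case $M_2$ contains a quadric whose essential space is not in $\la\Gamma\ra_1$. So in both cases $\dim xM_2=3$ for general $x$. Lemmas~\ref{lem:r} and~\ref{lem:two} give $r\le3$ and $\tau\ge2$. Thus $\dim\m^2/\tilde I\le5$, and Lemma~\ref{lem:d4} applies to $\tilde I$. Since $e(\tilde I)\ge24$, we are in exception (b):
\begin{equation}\label{eq:exc}
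M_2=uU,\qquad u^{(3)}+Q\in M\ \text{ for some }Q\in uV.
\end{equation}
It follows that $M_j\subset u^{(j-1)}U$ for $j\ge2$. Also, every element of $M$ with leading form $u^{(3)}$ has its quadratic part in $uV$.

If $s=5$, take $F\in M$ with leading form $u^{(5)}$, and $x$ with $x(u)=1$. Then $N=Sx^2F$ is curvilinear. Since $M=SF+M_{\le3}$, Lemma~\ref{lem:ray} applies with $g=x^3$.

So $s=4$. By \eqref{eq:R2}, some $F\in M$ has leading form $u^{(3)}v+cu^{(4)}$ with $v\notin\la u\ra$. Choose $x,z\in S_1$ dual to $u,v$. Then $M$ is spanned by $F$, $xF$, $zF$, $M_{\le2}$ and one more element $F'$. If $h_4=1$, then $F'$ has degree $3$. If $h_4=2$, we may take $F'$ with leading form $u^{(4)}$, so that $xF'-zF$ and $u^\perp F'$ lie in $M_{\le2}$.

Replace $F$ by $F+tv^{(3)}$, and accordingly $zF$ by $zF+tv^{(2)}$. If $h_4=2$, also replace $F'$ by $F'+tuv^{(2)}$. Since $uv\in M_2$, the result is again a submodule. It has the same $M_2$, but \eqref{eq:exc} fails for $t\ne0$. This contradicts genericity.
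\end{proof}

\section{Proofs of main results}\label{sec:main}

We need one obstruction to smoothability. The matrix below is the Salmon--Turnbull matrix of \cite{CEVV}, and the bound on its rank is due to Erman and Velasco \cite{EV}. We give a proof valid in all characteristics.

\begin{lemma}\label{lem:obstruction}
For $a\ge4$, a general algebra with Hilbert function $(1,a,3)$ is not smoothable.
\end{lemma}
\begin{proof}
Let $Q_1,Q_2,Q_3$ be a basis of $M_2$, viewed as symmetric matrices. Let $\omega_1,\omega_2,\omega_3$ be the standard basis of alternating forms on $k^3$, and put $\Omega=\sum Q_j\otimes\omega_j$. If $Q_3$ is the identity, then $\rk\Omega=2a+\rk[Q_1,Q_2]$. If $Q_1$ is diagonal with distinct entries, the commutator can be any alternating matrix. So $\rk\Omega\ge2a+4$ in general.

For an ideal $J$ near $I$ in $H^a_{a+4}$, the functionals on $S/J$ that kill $S_{\le1}$ define a three-dimensional subspace of $D_2$. It varies algebraically and equals $M_2$ at $I$. If $J$ is the ideal of distinct points $p_i$, it has a basis $Q_j=\sum_ic_{ij}p_i^{(2)}$ with $\sum_ic_{ij}=0$ and $\sum_ic_{ij}p_i=0$. Put $\omega^i=\sum_jc_{ij}\omega_j$. The space $\bigoplus_ik^3/\operatorname{rad}\omega^i$ is symplectic of dimension at most $2(a+4)$, and $\Omega$ is the pullback of its form by $x\otimes v\mapsto(x(p_i)v)_i$. The diagonal copy of $k^3$ is three-dimensional, isotropic, and orthogonal to the image. So $\rk\Omega\le2(a+4)-6=2a+2$. The same bound holds for every smoothable $I$.
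\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. Let $A$ be generic of length $2\le n\le12$. Propositions~\ref{prop:one}, \ref{prop:several}, \ref{prop:listA} and~\ref{prop:listB} give $s\le2$, and Corollary~\ref{cor:ray}(1) gives $s=2$. So $\vec h=(1,a,b)$, the space $M_2$ is general, $r=0$ and $\tau=b$. By Lemma~\ref{lem:two}, $b\ge3$.

Suppose $a\le4$. By Corollary~\ref{cor:ray}(2), $I_2$ has no base point, so $e(I)=2^a$. Proposition~\ref{prop:link} then forces $(a,b)=(4,3)$. For $a\ge5$, Proposition~\ref{prop:lift} removes $(5,4)$ and $(5,6)$. The remaining pairs with $1+a+b\le12$ are those of Table~\ref{tbl}.

The set $G^d_n(a,b)$ is irreducible of dimension
\[b\Big(\tbinom{a+1}2-b\Big)+a+(d-a)(1+a+b)+d(n-1-a-b)=nd+\delta(a,b).\]
Let $(a,b)$ be in the table, with $n=1+a+b$. We show that $G=G^a_n(a,b)$ is a component of $H^a_n$. Let $E$ be a component containing it.

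If $E$ is elementary, its general point has Hilbert function $(1,a',b')$ with $a'\le a$ and $a'+b'=a+b$. Semicontinuity of the socle dimension gives $b'\le b$. Hence $E=G$.

Otherwise $\dim E>\dim G$. By induction $\dim E=na+\delta'$, where $\delta'$ is $0$ or the value of $\delta$ for a shorter entry of the table. Inspection shows that $\delta'>\delta(a,b)$ is possible only if $E$ is the smoothable component and $(a,b)$ is $(4,3)$ or $(5,3)$. Lemma~\ref{lem:obstruction} excludes this.

So the table lists exactly the elementary components of length between $2$ and $12$. Two of them together have length at least $16$. The theorem now follows from the description of all components in terms of elementary ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cleave}]
A local algebra that is not cleavable lies on an elementary component. By Theorem~\ref{thm:main}, $\m^3=0$ at the general point of that component, hence at every point.
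\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every entry of the table has $a\ge4$, so $H^3_n$ is irreducible. Every entry also has $b\ge3$. By semicontinuity, each point of $G^d_n(a,b)$ therefore has a local factor of socle dimension at least $3$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} covers the whole range in which, in characteristic $0$, every elementary component has $\m^3=0$. It leaves the following questions.

\begin{itemize}
\item What are the elementary components of length $13$? Two known ones have Hilbert functions $(1,5,3,4)$ and $(1,5,6,1)$; see the discussion in \cite{Open}. The deformation in Proposition~\ref{prop:one} has no evident analogue for $(1,6,5,1)$ with $r=3$.
\item What is the smallest $n$ for which the components of $H^d_n$ depend on the characteristic?
\item Is $H^d_n$ reduced for all $n\le12$? Our arguments concern only the underlying space.
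\end{itemize}

\end{document}
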